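# The Convergence Rate of UCT and the Optimal Regret of Monte Carlo Tree Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast UCT identifies the maximin action in a game tree with random payoffs. Let $k$ be the largest number of moves made by one player. In the worst case, the error probability after $n$ rollouts is a negative power of the $(k-1)$-fold iterated logarithm of $n$. This disproves the polynomial rate announced with the algorithm, already at depth three. Certifying the answer with risk $\delta$ takes a tower of exponentials of height $k$, on every game with distinct leaf means. We then prove a Lai–Robbins theorem for all strategies in which a node only uses the data of its own subtree. Their optimal regret is an explicit constant times a $k$-th compositional root of the logarithm. For $k\ge2$, this function lies above every power of $\log n$ and below every power of $n$.

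**Keywords:** multi-armed bandit problems, games, Monte Carlo Tree Search, UCT, best-arm identification, regret

## 1. Setting: Bandit Algorithms Nested in a Game Tree

Most programs based on Monte Carlo Tree Search run a bandit algorithm at every node of the game tree, with the subtrees below as arms. The prototype is UCT (Kocsis and Szepesvári, 2006), and the search of AlphaZero (Silver et al., 2018) has the same design. Garivier, Kaufmann and Koolen (2016) observed that this design is hard to justify: the bandits minimize regret, while the program only needs a good move. They formulated the maximin action identification problem and solved it with $O(\log(1/\delta))$ rollouts. We ask how the nested design performs on this problem, and what is the best regret it can achieve.

We consider a finite tree whose leaves $\ell\in\mathcal L$ all have depth $D$, and whose internal nodes have between $2$ and $K$ children. Each level belongs to one of two players, MAX or MIN, and the root belongs to MAX. They own $k_+$ and $k_-$ levels respectively, and
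$$k=\max(k_+,k_-).$$
Thus $k=\lceil D/2\rceil$ in an alternating game and $k=D$ in a one-player game. The model of Garivier et al. is the alternating game with $D=2$.

A *rollout* descends from the root to a leaf $\ell$ and returns an independent Bernoulli outcome with unknown mean $\mu_\ell\in(0,1)$. The minimax value of node $v$ is $V_v$, and that of the root is $V^*$. We call $\mu$ *generic* if its coordinates are distinct. Every node then has a unique best child, and a move to any other child is a *mistake*. The path without mistakes is the *principal variation*.

A strategy is *recursive* if the move chosen at a node $v$ depends only on the earlier rollouts through $v$ and on private randomness of $v$. It may use everything these rollouts revealed below $v$, so any backup operator is allowed.

The usual strategies are of the following kind. A *rate* is a nondecreasing unbounded function $f\ge0$ such that $f(at)/f(t)\to a^\beta$ for all $a>0$, for some $\beta\in[0,1)$. It is *slowly varying* if $\beta=0$. In an *index strategy*, a MAX node first tries each child once. After $t$ visits, it selects the child $c$ maximizing
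$$u_c\big(\hat\mu_c,\ f(t)/N_c\big),$$
where $N_c$ is the number of visits to $c$ and $\hat\mu_c$ is their mean outcome. Ties are broken in a fixed order. A MIN node does the same with complemented outcomes, and the rate may depend on the level.

The function $u_c$ is continuous on $[0,1]\times[0,\infty)$ and nondecreasing in both arguments. It is strictly increasing in $y$ when $x<1$, and satisfies $u_c(x,0)=x$ and $\lim_{y\to\infty}u_c(0,y)\ge1$. With $d$ the binary relative entropy, the main examples are:

- **UCT:** $u_c(x,y)=x+C\sqrt y$ and $f=\log$.
- **PUCT:** $u_c(x,y)=x+p_c\,y$ and $f(t)=\sqrt t$. This is the rule of AlphaZero with fixed weights $p_c>0$, and with $N_c$ in place of $N_c+1$.
- **The KL index:** $u_c(x,y)=\max\{q\in[0,1]:d(x,q)\le y\}$, with any rate.

We study three criteria:

- the probability $e_n$ that the best root move is not the unique most visited move after $n$ rollouts;
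- the number of rollouts $\tau_\delta$ needed to stop with risk $\delta$;
- the *regret* $R_n$, the expected number of rollouts among the first $n$ that leave the principal variation.

In a one-player game, $R_n/n$ is comparable to the bias of the average outcome as an estimate of $V^*$.

**Related work.** Kocsis and Szepesvári (2006), and Kocsis et al. (2006) for games, state two guarantees for UCT: its bias is $O(\log n/n)$, and its probability of selecting a suboptimal root move decays polynomially. Shah et al. (2022) pointed out that the proof is incomplete. It needs the payoffs of a subtree to concentrate exponentially, whereas the regret of UCB has polynomial tails (Audibert et al., 2009; Salomon and Audibert, 2011). They proved polynomial concentration for a modified algorithm with a polynomial bonus. To our knowledge, the original claims had been neither proved nor refuted.

Coquelin and Munos (2007), corrected and extended by Orseau and Munos (2024), showed that on a deterministic tree UCT may need a tower of exponentials in the depth before it first reaches the best leaf. The mechanism they found, logarithms composing along a path, is also at work here. Their result concerns the initial phase and is compatible with any asymptotic rate.

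At depth one, the conflict between regret and identification is due to Bubeck et al. (2011). Almost sure allocations were studied by Cowan and Katehakis (2020), and exact tail exponents by Fan and Glynn (2021). Our changes of measure follow Lai and Robbins (1985), and the KL index is that of Cappé et al. (2013). Dedicated identification strategies for deep trees appear in Teraoka et al. (2014), Kaufmann and Koolen (2017) and Huang et al. (2017). Li et al. (2026) study max-min trees with a fixed budget.

**Contributions.** Section 2 shows that the worst-case error of an index strategy is $\exp(-\Theta(f^{\circ k}(n)))$, where $f^{\circ k}$ is the $k$-th iterate of its rate. This refutes both claims about UCT, and at odd depth we also obtain the exact exponent. Section 3 characterizes the fixed-confidence sample complexity on every generic game. Section 4 gives the optimal regret of recursive strategies, including the constant. In particular, no recursive strategy has logarithmic regret when $k\ge2$, and polynomial exploration is more than is needed. The longer proofs are in the Appendix.

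**Notation.** Under a recursive strategy, the successive visits to a node $v$ form a process that we define for infinitely many visits, whether or not the parent requests them all. Its law depends only on the means below $v$, and the processes of siblings are independent.

We write $M_v(m)$ for the mean outcome of the first $m$ visits to $v$, and $N^v_c(m)$ for the number of these that go to the child $c$. The number of visits to $v$ during the first $n$ rollouts is $N_v(n)$. Finally, $j(\ell)$ is the number of mistakes on the path to $\ell$, and $f^{\circ0}(n)=n$.

## 2. The Error Probability of UCT

In Sections 2 and 3, the index strategy uses the same rate $f$ at all levels.

### 2.1 How the Rollouts Are Allocated

For a mistake $c$ at a MAX node $v$, let $y_c$ solve $u_c(V_c,y_c)=V_v$. At a MIN node, use the complemented values. If the mistakes on the path to $\ell$ are $c_1,\dots,c_j$, starting from the root, set
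$$a_\ell=\prod_{i=1}^j y_{c_i}^{-\beta^{\,j-i}},\qquad\text{with }0^0=1 .$$
For UCT and $j\ge1$, this is $C^2/\Delta^2$, where $\Delta$ is the loss in value caused by the last mistake.

**Proposition 1.** *If $\mu$ is generic, then almost surely $N_\ell(n)\sim a_\ell\, f^{\circ j(\ell)}(n)$ for every leaf $\ell$.*

Leaves behind $k$ mistakes are thus sampled very rarely. Yet they can decide which move is best. Let $\mathcal W$ be the set of leaves whose path has a mistake at every MAX level and at no MIN level.

**Lemma 2.** *For every generic $\mu$, there is a generic $\lambda$ with a different best root move that differs from $\mu$ only on leaves with $j(\ell)\ge k$. If $k=k_+$, one may prescribe $\ell\in\mathcal W$ and a number $x\in(V^*,1)$ that is not a leaf mean, and require that $\lambda_\ell=x$ and that all other modified leaves have more than $k$ mistakes. Mistakes are counted under $\mu$.*

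**Proof.** Suppose $k=k_+$. Let MAX follow the path to $\ell$ as long as MIN does, and make a mistake at every other node. Each leaf compatible with this policy has $k$ mistakes of MAX. Unless it is $\ell$, it also has a mistake of MIN.

Set $\lambda_\ell=x$, and raise the other compatible leaves with mean below $x$ to distinct new values above $x$. The root move towards $\ell$ now has value at least $x>V^*$, and the other root moves are unchanged.

If $k=k_-$, start with the best root move and exchange the roles of the players. Then lower the compatible leaves below the value of the second-best root move. ∎

### 2.2 Analysis of the Error Probability

**Theorem 3.** *Consider any tree and any index strategy with rate $f$.*

*(a) For every generic $\mu$, there is $b>0$ such that $e_n\le\exp(-b f^{\circ k}(n))$ for all large $n$.*

*(b) There is a nonempty open set of generic $\mu$, for each of which there is $b'<\infty$ such that $e_n\ge\exp(-b'f^{\circ k}(n))$ for all large $n$.*

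The proof of (b) applies to any recommendation rule whose error tends to zero on every generic game.

**Corollary 4.** *Let $k\ge2$ and run UCT with arbitrary positive exploration constants, possibly depending on the node. On a nonempty open set of games, for some $b'$ and all large $n$,*
$$\frac{R_n}{n}\ \ge\ \frac1n\sum_{t=1}^n\mathbb P(\text{rollout $t$ starts with a mistake})\ \ge\ \frac12\big(\log^{\circ(k-1)}n\big)^{-b'} .$$

Indeed, an error implies that at least half of the rollouts started with a mistake. So the failure probability of UCT does not decay polynomially, even in alternating games of depth three. In one-player games of depth two, its bias can be at least a negative power of $\log n$.

### 2.3 The Exact Exponent

Suppose that the game is alternating with odd depth, or has one player. For a leaf $\ell$ and $0<\theta<\mu_\ell$, let
$$A_\ell(\theta)=\inf_{0<x<\theta}\frac{C^2\,d(x,\mu_\ell)}{(\theta-x)^2}.$$
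For an internal node $v$, where $c$ and $c'$ range over its children and $\min\emptyset=\infty$, let
$$A_v(\theta)=\begin{cases}\displaystyle\min_c A_c(\theta)&\text{if $v$ is a MIN node and }\theta<V_v,\\[2mm] \displaystyle\min_{c:\,V_c<\theta}\ \sum_{c':\,V_{c'}>V_c}A_{c'}(V_c)&\text{if $v$ is a MAX node and }\theta\le V_v .\end{cases}$$
The second line says that a MAX node looks worse than $\theta$ when it settles on a bad child $c$. For this to happen, every better child must look worse than $V_c$.

**Theorem 5.** *In such a game, for every generic $\mu$, UCT with constant $C$ satisfies*
$$\lim_{n\to\infty}\frac{-\log e_n}{\log^{\circ k}n}=A(\mu):=A_{\rm root}(V^*)\in(0,\infty].$$

In the alternating game of depth three, this reads $e_n=(\log n)^{-A(\mu)+o(1)}$ when $A(\mu)$ is finite. It is finite exactly when the best move admits a reply after which MAX has a move worse than the second-best root value. The slow rate therefore appears as soon as MAX can still blunder after the right first move.

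## 3. UCT with a Stopping Rule

We now add a stopping time $\tau_\delta$ and a recommendation to the index strategy. They are *$\delta$-PAC* if, on every generic game, the probability of stopping with a wrong answer is at most $\delta$.

The *interval rule* extends the stopping rule of Garivier et al. (2016), in the manner of Kaufmann and Koolen (2017). A leaf with $N$ samples receives the interval
$$\big\{x:\ N\,d(M_\ell(N),x)\le\log\big(|\mathcal L|(N+1)/\delta\big)\big\}.$$
Lower and upper endpoints are propagated by minimax. The rule stops when the lower bound of one root move exceeds the upper bounds of all the others, and recommends that move.

Let $n_\delta(b)$ be the first $n$ at which $f^{\circ k}(n)\ge b\log(1/\delta)$.

**Theorem 6.** *For every generic $\mu$, there are $0<b_1<b_2<\infty$ such that, as $\delta\to0$:*

*(a) every family of $\delta$-PAC rules satisfies $\mathbb P_\mu(\tau_\delta>n_\delta(b_1))\to1$;*

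*(b) the interval rule is $\delta$-PAC and satisfies $\mathbb P_\mu(\tau_\delta\le n_\delta(b_2))\to1$.*

*If $k_+>k_-$, one may take any $b_1<T(\mu)<b_2$, where*
$$T(\mu)=\max_{\ell\in\mathcal W}\frac1{a_\ell\,d(\mu_\ell,V^*)} .$$

This statement holds on every generic game. With the best stopping rule, UCT needs $\delta^{-\Theta(1)}$ rollouts in alternating games of depth two, and $\exp(\delta^{-T(\mu)+o(1)})$ at depth three. Every two further levels add one exponential.

## 4. An Optimal Recursive Strategy

Theorem 3 suggests that a regret of order $f(n)$ is only possible if $n\exp(-f^{\circ k}(n))$ is small, that is, if $f^{\circ k}$ is at least logarithmic. We show that this principle governs all recursive strategies.

### 4.1 A Root of the Logarithm

Following Clenshaw and Olver (1984), let $\alpha(x)=x$ on $[0,1]$ and $\alpha(x)=1+\alpha(\log x)$ for $x\ge1$. This is an increasing $C^1$ bijection of $[0,\infty)$ with positive derivative. For $x\ge1$, define
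$$h(x)=\alpha^{-1}\big(\alpha(x)-1/k\big).$$
Then $h^{\circ k}(x)=\log x$ for large $x$. When $k=1$, $h$ is the logarithm.

**Lemma 7.** *One has $h(x)=x^{o(1)}$ and $h(x/\log x)\sim h(x)$. In particular, $h$ is a slowly varying rate. If $k\ge2$, then $h(x)/(\log x)^a\to\infty$ for every $a$.*

### 4.2 Lower and Upper Bounds

For each player who owns $k$ levels, take the last node of that player on the principal variation. Let $\mathcal C$ be the set of mistakes available at these one or two nodes, and let
$$c^*(\mu)=\sum_{c\in\mathcal C}\frac1{d(V_c,V^*)} .$$

**Theorem 8.** *Fix any tree.*

*(a) If a recursive strategy has $R_n=O(h(n))$ on every generic game, then on every generic game*
$$\liminf_{n\to\infty}\frac{R_n}{h(n)}\ge c^*(\mu).$$

*(b) Let $\varepsilon>0$ and use the KL index at all nodes. Take the rate $(1+\varepsilon)h$ at the last level of each player who owns $k$ levels, and the rate $g=h/\log h$ elsewhere. Then on every generic game*
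$$\limsup_{n\to\infty}\frac{R_n}{h(n)}\le(1+\varepsilon)\,c^*(\mu).$$

Here $g$ is taken constant for small arguments. At depth one, the theorem gives the Lai–Robbins constant. For $k\ge2$, part (a) and Lemma 7 show that **no recursive strategy has polylogarithmic regret on all games**, whatever its bonus, backup operator or randomization.

The restriction to recursive strategies is essential. Consider the strategy that, at rollout $t$, gives each leaf the interval $\hat\mu_\ell\pm\sqrt{2\log t/N_\ell}$ and propagates the endpoints by minimax. It then follows the largest upper bound at MAX nodes and the smallest lower bound at MIN nodes. It is not recursive, since every node uses the clock of the root.

**Proposition 9.** *This strategy has $R_n=O(\log n)$ on every generic game.*

**Proof.** At rollout $t$, all intervals contain the true values except with probability $2|\mathcal L|t^{-3}$. As noted by Kaufmann and Koolen (2017), each interval on the selected path contains that of its parent. The interval of the selected leaf therefore contains all the values on the path. If the path has a mistake of size $\Delta$, this forces $N_\ell\le8\log t/\Delta^2$. Summing over the leaves gives the result. ∎

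## 5. An Example and Discussion

Consider the alternating binary game of depth three in the following table. Each entry lists the two leaf means available to MAX at the last move.

| | reply 1 | reply 2 |
|---|---|---|
| root move 1 | $0.6,\ 0.4$ | $0.8,\ 0.7$ |
| root move 2 | $0.5,\ 0.3$ | $0.9,\ 0.2$ |

The root moves have values $0.6$ and $0.5$. If the leaf $0.6$ starts badly, its parent settles on the leaf $0.4$, and the first move looks worse than the second. The first move then receives $O(\log n)$ visits, and the leaf $0.6$ only $O(\log\log n)$. That many unlucky samples occur with probability at least a negative power of $\log n$.

For this game, our formulas give
$$A(\mu)\le\frac{C^2\log 2.5}{0.16}<6C^2,\qquad T(\mu)=\frac{0.04}{C^2\,d(0.3,0.6)}\approx\frac{0.218}{C^2},\qquad c^*(\mu)=\frac1{d(0.4,0.6)}\approx12.3 .$$

For general $k\ge2$, the two classical rules compare as follows.

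| | worst-case error $e_n$ | rollouts needed for risk $\delta$ |
|---|---|---|
| UCT | $(\log^{\circ(k-1)}n)^{-\Theta(1)}$ | $\exp^{\circ k}\big(\Theta(\log(1/\delta))\big)$ |
| PUCT | $\exp\big(-\Theta(n^{2^{-k}})\big)$ | $\Theta\big((\log(1/\delta))^{2^k}\big)$ |

The square root in PUCT thus brings a large improvement over UCT. Both remain far from the $O(\log(1/\delta))$ rollouts of dedicated identification strategies.

## 6. Perspectives

Our results are asymptotic, for a fixed tree with distinct leaf means. Finite budgets, growing trees and games with ties need a separate study. Theorem 5 also leaves two cases open: the exact exponent in alternating games of even depth, and the speed of convergence when $A(\mu)=\infty$. Finally, Theorem 8 and Proposition 9 raise the question of how little information a node must receive from its ancestors for logarithmic regret to become possible.

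## References

- J.-Y. Audibert, R. Munos and C. Szepesvári. Exploration–exploitation tradeoff using variance estimates in multi-armed bandits. *Theoretical Computer Science*, 2009.
- S. Bubeck, R. Munos and G. Stoltz. Pure exploration in finitely-armed and continuous-armed bandits. *Theoretical Computer Science*, 2011.
- O. Cappé, A. Garivier, O.-A. Maillard, R. Munos and G. Stoltz. Kullback–Leibler upper confidence bounds for optimal sequential allocation. *Annals of Statistics*, 2013.
- C. W. Clenshaw and F. W. J. Olver. Beyond floating point. *Journal of the ACM*, 1984.
- P.-A. Coquelin and R. Munos. Bandit algorithms for tree search. *UAI*, 2007.
- W. Cowan and M. N. Katehakis. Exploration–exploitation policies with almost sure, arbitrarily slow growing asymptotic regret. *Probability in the Engineering and Informational Sciences*, 2020.
- L. Fan and P. W. Glynn. The fragility of optimized bandit algorithms. arXiv:2109.13595, 2021.
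- A. Garivier, E. Kaufmann and W. M. Koolen. Maximin action identification: a new bandit framework for games. *COLT*, 2016.
- R. Huang, M. M. Ajallooeian, C. Szepesvári and M. Müller. Structured best arm identification with fixed confidence. *ALT*, 2017.
- E. Kaufmann and W. M. Koolen. Monte-Carlo tree search by best arm identification. *NeurIPS*, 2017.
- L. Kocsis and C. Szepesvári. Bandit based Monte-Carlo planning. *ECML*, 2006.
- L. Kocsis, C. Szepesvári and J. Willemson. Improved Monte-Carlo search. Technical report, University of Tartu, 2006.
- T. L. Lai and H. Robbins. Asymptotically efficient adaptive allocation rules. *Advances in Applied Mathematics*, 1985.
- Y. Li, T. Nguyen and K.-S. Jun. ε-good action identification in fixed-budget Monte Carlo tree search. arXiv:2605.11324, 2026.
- L. Orseau and R. Munos. Super-exponential regret for UCT, AlphaGo and variants. arXiv:2405.04407, 2024.
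- A. Salomon and J.-Y. Audibert. Deviations of stochastic bandit regret. *ALT*, 2011.
- D. Shah, Q. Xie and Z. Xu. Nonasymptotic analysis of Monte Carlo tree search. *Operations Research*, 2022.
- D. Silver et al. A general reinforcement learning algorithm that masters chess, shogi, and Go through self-play. *Science*, 2018.
- K. Teraoka, K. Hatano and E. Takimoto. Efficient sampling method for Monte Carlo tree search problem. *IEICE Transactions on Information and Systems*, 2014.

## Appendix A. Analysis of Index Strategies

Each argument below has a mirror image, obtained by exchanging the players and complementing the outcomes. We write $c^\star$ for the best child of the node under consideration. Every rate satisfies $f(t)=o(t)$, so $f^{\circ(j+1)}=o(f^{\circ j})$. By monotonicity, $s\sim at$ implies $f(s)\sim a^\beta f(t)$.

### A.1 Proof of Proposition 1

We show by induction on the height that, almost surely, $M_v(m)\to V_v$ and $N_c^v(m)\sim f(m)/y_c$ for each mistake $c$ at $v$. For leaves, this is the law of large numbers. Let $v$ be a MAX node.

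Some child receives at least $m/K$ of the first $m$ visits. When it was last selected, its index was at most $V_v+o(1)$, and hence so were all the indices. Since $V_v<1\le\lim_y u_c(0,y)$, the counts of all children tend to infinity.

Let $c$ be a mistake. When it was last selected, its index was at least the empirical mean of $c^\star$. Therefore
$$u_c\big(V_c+o(1),\ f(m)/(N_c^v(m)-1)\big)\ge V_v-o(1),$$
which gives $N_c^v(m)\le(1+o(1))f(m)/y_c$. It follows that $N^v_{c^\star}(m)\sim m$ and $M_v(m)\to V_v$.

The last selection of $c^\star$ thus took place at a time $t\sim m$, with index $V_v+o(1)$. The index of $c$ was no larger, so $N_c^v(m)\ge N_c^v(t)\ge(1-o(1))f(m)/y_c$. This completes the induction. Composing these equivalents along the path to $\ell$ proves the proposition. ∎

### A.2 Change of Measure, and Proof of Theorem 3(b)

For two games $\nu$ and $\nu'$, let $\Lambda_n=\log(d\mathbb P_\nu/d\mathbb P_{\nu'})$ be the log-likelihood ratio of the first $n$ rollouts. For any strategy, any event $E$ determined by time $n$, and any $z$,
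$$\mathbb P_{\nu'}(E)\ge e^{-z}\,\mathbb P_\nu\big(E\cap\{\Lambda_n\le z\}\big).\tag{1}$$

Suppose that $\nu$ is generic, and that $\nu'$ differs from it only on leaves with at least $k$ mistakes under $\nu$. By Proposition 1 and the law of large numbers, $\mathbb P_\nu$-almost surely,
$$\frac{\Lambda_n}{f^{\circ k}(n)}\to I(\nu,\nu'):=\sum_{\ell:\,j(\ell)=k}a_\ell\,d(\nu_\ell,\nu'_\ell),\tag{2}$$
where $j(\ell)$ and $a_\ell$ are computed under $\nu$.

Suppose also that $\nu'$ is generic and has a different best root move. Let $E$ be the event that the best move of $\nu$ is recommended. Then $\mathbb P_\nu(E)\to1$, so (1) and (2) give
$$e_n(\nu')\ge\exp\big(-(I(\nu,\nu')+o(1))\,f^{\circ k}(n)\big).\tag{3}$$

Such pairs exist by Lemma 2. The set of admissible $\nu'$ is open. Indeed, given a small perturbation of $\nu'$, apply the same perturbation to $\nu$ on the coordinates where they agree. This preserves the ordering of the leaf means in each game, and hence all best moves and mistakes. ∎

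### A.3 Deviation Bounds

In this subsection the rate may depend on the level. For a node $v$, and for a child $c$ of a MAX node with rate $f$, define
$$\mathrm{Low}_v(\theta,n)=\{\exists m\ge n:\ M_v(m)\le\theta\},$$
$$\mathrm{Starve}_c(\theta,t)=\{\exists s\ge1:\ u_c(M_c(s),f(t)/s)\le\theta\}.$$
The second event depends only on the process of $c$, and it shrinks as $t$ grows. For $\theta<1$, choose $y_\theta$ such that $u_c(0,y_\theta)>\theta$. Since $u_c(x,y)\ge\max(x,u_c(0,y))$,
$$\mathrm{Starve}_c(\theta,t)\subset\mathrm{Low}_c\big(\theta,f(t)/y_\theta\big).\tag{4}$$

**Lemma 10.** *Let $\eta,\rho\in(0,1)$.*

*(i) If $v$ is internal and $M_v(m)\le\theta$, then some child $c$ has $N=N_c^v(m)\ge\eta m/K$ and $M_c(N)\le\theta+\eta$.*

*(ii) The following holds for all large $n$. If $v$ is a MAX node, $m\ge n$, and some child $c$ has $N=N_c^v(m)\ge\rho m$ and $M_c(N)\le\theta$, then $\mathrm{Starve}_{c'}(\theta+\eta,\rho n/2)$ holds for every child $c'$.*

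**Proof.** (i) We may assume $\theta+\eta<1$. The children with fewer than $\eta m/K$ visits account for less than $\eta m$ visits in total. If all the others had mean above $\theta+\eta$, then $M_v(m)>(1-\eta)(\theta+\eta)\ge\theta$.

(ii) The child $c$ was last selected after $t$ visits to $v$, with $\rho n/2\le N-1\le t\le m$. Its mean was then at most $\theta+1/(N-1)$. The second argument of its index was at most $f(m)/(\rho m-1)$, which tends to $0$ uniformly in $m\ge n$. So its index was at most $\theta+\eta$, and the other indices were no larger. ∎

Define $\Phi_v$ recursively, with $c$ any child of $v$. At a leaf, $\Phi_v(n)=n$. At a MIN node, $\Phi_v=\Phi_c$. At a MAX node with rate $f$, $\Phi_v=\Phi_c\circ f$.

**Lemma 11.** *Let $\theta<V_v$. There is $b>0$ such that, for all large $n$,*
$$\mathbb P\big(\mathrm{Low}_v(\theta,n)\big)\le e^{-b\Phi_v(n)} .$$
*If $v$ is a MAX node, the same bound holds for $\mathrm{Starve}_{c^\star}(\theta,n)$.*

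*Suppose that $v$ is at or above the last MAX level, and that this level uses the KL index with a slowly varying rate. Then any $b<1$ can be used.*

**Proof.** If there is no MAX level at or below $v$, every outcome has conditional mean at least $V_v$. The Chernoff bound gives
$$\mathbb P(M_v(m)\le x)\le e^{-m\,d(x,V_v)}\qquad(x\le V_v),\tag{5}$$
and we sum over $m\ge n$.

Otherwise we use induction on the height. Take $\eta$ with $\theta+2\eta<V_v$, and let $\rho=\eta/K$. Lemma 10 gives, for large $n$,
$$\mathrm{Low}_v(\theta,n)\subset\begin{cases}\bigcup_c\mathrm{Low}_c(\theta+\eta,\rho n)&\text{at a MIN node},\\ \mathrm{Starve}_{c^\star}(\theta+2\eta,\rho n/2)&\text{at a MAX node}.\end{cases}$$
Starvation events are bounded by (4) and the induction hypothesis. Constant factors in the arguments change the functions $\Phi$ only by bounded factors. This proves the first assertion.

For the last assertion, first let $v$ be at the last MAX level. With the KL index, starvation at count $s$ requires $M_{c^\star}(s)\le\theta$ and $s\,d(M_{c^\star}(s),\theta)\ge f(n)$. For $x\le\theta\le V_v$, one has $d(x,V_v)\ge d(x,\theta)+d(\theta,V_v)$. Hence (5), applied to $c^\star$, gives
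$$\mathbb P\big(\mathrm{Starve}_{c^\star}(\theta,n)\big)\le e^{-f(n)}\sum_{s\ge1}e^{-s\,d(\theta,V_v)} .$$
At this level and above, the functions $\Phi$ are slowly varying. Constant factors in their arguments now change them by $1+o(1)$, so the induction preserves every $b<1$. ∎

### A.4 Proof of Theorem 3(a)

Choose $\theta$ and $\eta>0$ such that $\theta$ exceeds the second-best root value and $\theta+\eta<V^*$. If an error occurs, some mistake $c$ at the root has $N\ge n/K$ visits.

If $M_c(N)\ge\theta$, the mirror image of Lemma 11 applies to $c$. It bounds the probability of this case by $\exp(-bf^{\circ k_-}(n))$.

Otherwise, Lemma 10(ii) gives $\mathrm{Starve}_{c^\star}(\theta+\eta,n/(2K))$. By Lemma 11, this has probability at most $\exp(-bf^{\circ k_+}(n))$. Both iterates are eventually at least $f^{\circ k}(n)$. ∎

### A.5 Proof of Theorem 5

**Lower bound on $e_n$.** Assume $A(\mu)<\infty$. We build a game $\nu$ by following the minimizers in the recursion for $A$, starting from the root.

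- At a MAX node, leave the minimizing child $c$ unchanged. Continue in each better child, with threshold $V_c$.
- At a MIN node, continue in the minimizing child.
- At a leaf with threshold $\theta$, replace the mean by a nearly minimizing $x<\theta$, keeping $\nu$ generic.

Under $\nu$, each node treated in this way has a value below its threshold. At a MAX node, the unchanged child $c$ becomes the best one. At a MIN node, the modified child becomes the best one.

Each modified leaf therefore has exactly $k$ mistakes under $\nu$, and the last one has size $\theta-x$. Its coefficient is $a_\ell=C^2/(\theta-x)^2$, so $I(\nu,\mu)$ is arbitrarily close to $A(\mu)$. The best root move has changed, and (3) applies.

**Upper bound on $e_n$.** Let $v$ be an internal node with $j$ MAX levels at or below it. Let $\theta<V_v$ be different from all leaf means below $v$, so that $A_v$ is constant near $\theta$. We claim that, for every $b<A_v(\theta)$ and all large $n$,
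$$\mathbb P\big(\mathrm{Low}_v(\theta,n)\big)\le\exp(-b\log^{\circ j}n).\tag{6}$$
We use induction on the height. At a MIN node, (6) follows from Lemma 10(i) and a union bound.

Let $v$ be a MAX node, take $\eta$ small, and let $\rho=\eta/K$. Let $G$ be the event that $|M_c(s)-V_c|\le\eta$ for all children $c$ and all $s\ge\rho n$. By our assumption on the game, each player owns at most $j-1$ levels below $v$. Lemma 11 and its mirror image give
$$\mathbb P(G^c)\le\exp\big(-b_0\log^{\circ(j-1)}n\big)$$
for some $b_0>0$. This is negligible on the scale of (6).

On $G\cap\mathrm{Low}_v(\theta,n)$, the child $c$ given by Lemma 10(i) has $V_c\le\theta+2\eta$. For small $\eta$, this means $V_c<\theta$. Its empirical mean is at most $V_c+\eta$, so Lemma 10(ii) and the independence of siblings give
$$\mathbb P\big(G\cap\mathrm{Low}_v(\theta,n)\big)\le\sum_{c:\,V_c<\theta}\ \prod_{c':\,V_{c'}>V_c}\mathbb P\big(\mathrm{Starve}_{c'}(V_c+2\eta,\rho n/2)\big).\tag{7}$$

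It remains to bound each factor. If $c'$ is internal, use (4) and the induction hypothesis. By genericity, $A_{c'}(V_c+2\eta)=A_{c'}(V_c)$ for small $\eta$. The factor is thus at most $\exp(-b\log^{\circ j}n)$ for every $b<A_{c'}(V_c)$.

If $c'$ is a leaf, write $\theta'=V_c+2\eta$ and $x_s=\theta'-C\sqrt{(\log t)/s}$. Whenever $x_s\ge0$,
$$s\,d(x_s,\mu_{c'})\ge\max\big\{A_{c'}(\theta')\log t,\ \ s\,d(\theta',\mu_{c'})\big\}.$$
The Chernoff bound then gives
$$\mathbb P\big(\mathrm{Starve}_{c'}(\theta',t)\big)\le t^{-(1-\eta)A_{c'}(\theta')}\sum_{s\ge1}e^{-\eta s\,d(\theta',\mu_{c'})}.$$
The function $A_{c'}$ is continuous, because $C/\sqrt{A_{c'}(\theta')}$ is the maximum of $(\theta'-x)/\sqrt{d(x,\mu_{c'})}$ over $x\in[0,\theta']$. Taking $\eta$ small in (7) proves (6).

Finally, an error at the root implies that some mistake $c$ has at least $n/K$ visits. On $G$, Lemma 10(ii) again gives (7), with the sum running over $V_c<V^*$. Hence $e_n\le\exp(-b\log^{\circ k}n)$ for every $b<A(\mu)$ and all large $n$. ∎

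## Appendix B. Proof of Theorem 6

**Part (a).** Take $\lambda$ from Lemma 2, let $I=I(\mu,\lambda)$, and choose $b_1,\eta>0$ with $b_1(I+\eta)<1$. Let $n=n_\delta(b_1)$, and let $E$ be the event that the rule stops by time $n$ and recommends the best move of $\mu$. Then $\mathbb P_\lambda(E)\le\delta$. By (1),
$$\mathbb P_\mu(E)\le\delta\,e^{(I+\eta)f^{\circ k}(n)}+\mathbb P_\mu\big(\Lambda_n>(I+\eta)f^{\circ k}(n)\big).$$
The first term tends to zero since $f^{\circ k}(n)\sim b_1\log(1/\delta)$, and the second does by (2). Hence $\mathbb P_\mu(\tau_\delta\le n)\le\delta+\mathbb P_\mu(E)\to0$.

If $k=k_+$, Lemma 2 allows $I=a_\ell\,d(\mu_\ell,x)$, for any $\ell\in\mathcal W$ and with $x$ arbitrarily close to $V^*$. So every $b_1<T(\mu)$ is admissible.

**Part (b).** For one leaf, average the likelihood ratio of $\mathrm{Bernoulli}(q)$ to $\mathrm{Bernoulli}(\mu_\ell)$ over a uniform $q$. This gives a nonnegative martingale with mean one. After $N$ samples it is at least $e^{N d(M_\ell(N),\mu_\ell)}/(N+1)$. By Ville's inequality and a union bound, all intervals are valid at all times with probability at least $1-\delta$. The rule is therefore $\delta$-PAC.

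Fix $x$ strictly between the second-best root value and $V^*$, and consider two sets of leaves.

- The leaves reached after a root mistake when MIN plays optimally. They have mean below $x$ and at most $k_+$ mistakes.
- The leaves reached when MAX plays optimally from the root. They have mean above $x$ and at most $k_-$ mistakes.

If the intervals of the first set lie below $x$, the upper bound of every root mistake is below $x$. If those of the second set lie above $x$, the lower bound of the best move is above $x$. When both hold, the rule stops.

Apply Proposition 1 at time $n=n_\delta(b_2)$. A leaf with fewer than $k$ mistakes has $N_\ell(n)/\log(1/\delta)\to\infty$, so its interval shrinks to $\mu_\ell$. A leaf with $k$ mistakes has $N_\ell(n)\sim a_\ell b_2\log(1/\delta)$. Its interval eventually lies on the correct side of $x$, provided that $a_\ell b_2\,d(\mu_\ell,x)>1$. All these conditions hold when $b_2$ is large.

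If $k_+>k_-$, the leaves with $k$ mistakes in the two sets are exactly those of $\mathcal W$. Taking $x$ close to $V^*$ shows that every $b_2>T(\mu)$ is admissible. ∎

## Appendix C. Analysis of the Optimal Regret

### C.1 Proof of Lemma 7

By the definition of $\alpha$, one has $\log h(x)=h(\log x)$ for $x\ge e$. Let $r(x)=x-h(x)>0$. Then
$$h(x)/x=e^{-r(\log x)},\qquad r(x)=x\big(1-e^{-r(\log x)}\big).$$
Let $r_0=\min\{1,\min_{[1,e]}r\}>0$. If $x\ge e$ and $r(\log x)\ge r_0$, then $r(x)\ge xr_0/2\ge r_0$. By induction, $r(x)\ge xr_0/2$ for all $x\ge e$. Hence $h(x)/x\to0$, and $\log h(x)/\log x=h(\log x)/\log x\to0$.

Next, $h'(x)=h'(\log x)\,h(x)/x\le h'(\log x)$, so $h'$ is bounded. The same identity then gives $h'(x)\le x^{-1/2}$ for large $x$. With $z=\log x$,
$$\log h(x)-\log h(x/\log x)=h(z)-h(z-\log z)\to0 .$$

Finally, if $k\ge2$, then $\log z=h^{\circ(k-1)}(h(z))=o(h(z))$. Thus $\log h(x)/\log\log x\to\infty$. ∎

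### C.2 Proof of Theorem 8(a)

**Step 1: every node has small regret.** Let $W_v(m)$ be the number of mistakes made at $v$ during its first $m$ visits. We claim that $\mathbb E\,W_v(m)=O(h(m))$ for every internal node $v$ and every generic game.

Change the means outside the subtree of $v$ so that $v$ lies on the principal variation. To do so, give distinct very small means to the leaves branching off at MAX ancestors, and distinct very large means to those branching off at MIN ancestors. Since the strategy is recursive, the law of $W_v(m)$ is unchanged.

Among the first $2m$ rollouts, either $v$ is visited at least $m$ times, or at least $m$ rollouts miss it. In both cases, at least $W_v(m)$ rollouts leave the principal variation. So $\mathbb E\,W_v(m)$ is at most the regret $R_{2m}$ of the modified game, which is $O(h(m))$.

By Markov's inequality and slow variation, it follows that in every generic game, a node $v$ whose path contains $i$ mistakes satisfies
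$$N_v(n)=O_{\mathbb P}\big(h^{\circ i}(n)\big).\tag{8}$$

**Step 2: exploration at the last level.** Suppose that MAX owns $k$ levels. The case of MIN is the mirror image. Let $v$ be a node of the last MAX level, and let $c$ be a mistake at $v$. We claim that, for every $\varepsilon\in(0,1)$,
$$\mathbb P_\mu\big(N_c^v(m)\le S_m\big)\to0,\qquad\text{where }S_m=\frac{(1-\varepsilon)h(m)}{d(V_c,V_v)} .\tag{9}$$

Suppose instead that this probability is at least $p>0$ for infinitely many $m$. Choose $\eta>0$ such that $V_v+3\eta<1$ and
$$(1-\varepsilon)\,d(V_c,V_v+2\eta)\le(1-\varepsilon/2)\,d(V_c,V_v).$$

Define a generic game $\nu$ that agrees with $\mu$ below $v$, working upwards from $v$.

- At a MIN ancestor, the leaves branching off get means above $V_v+3\eta$.
- At a MAX ancestor, they get means between the current value of the path and $V_v+\eta$.

The path to $v$ then contains $k-1$ mistakes. The probability in (9) is the same under $\nu$ as under $\mu$.

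Below $c$ there are only MIN levels. Let $\ell$ be the leaf of smallest mean in the subtree of $c$, so that $\nu_\ell=V_c$. Define a generic $\nu'$ by raising $\nu_\ell$ to some $x\in(V_v+\eta,V_v+2\eta)$, and moving the other leaves below $c$ to values above $x$. Under $\nu'$, the principal variation passes through $c$.

By (8), there is $\Gamma$ such that, for all large $n$,
$$\mathbb P_\nu\big(N_v(n)\le\Gamma h^{\circ(k-1)}(n)\big)\ge1-p/4 .$$
For each of the infinitely many $m$ above, let $n$ be the largest integer with $\Gamma h^{\circ(k-1)}(n)\le m$. By slow variation, $h(m)\sim h^{\circ k}(n)=\log n$. With $\mathbb P_\nu$-probability at least $3p/4$, we then have $N_c(n)\le S_m$.

On this event we bound the log-likelihood ratio $\Lambda_n$ of $\nu$ to $\nu'$. The samples of $\ell$ contribute at most the maximum, over $S_m$ steps, of a random walk with drift $d(V_c,x)$. This maximum is
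$$S_m\,d(V_c,x)+o_{\mathbb P}(S_m)\le(1-\varepsilon/2)\log n+o_{\mathbb P}(\log n).$$
Every other modified leaf lies behind a further mistake below $c$. By Step 1, these leaves have $O_{\mathbb P}(h(S_m))=o_{\mathbb P}(\log n)$ samples, each with a bounded contribution.

So for large $m$, with $\mathbb P_\nu$-probability at least $p/2$, both $N_c(n)\le n/2$ and $\Lambda_n\le(1-\varepsilon/4)\log n$ hold. By (1),
$$R_n(\nu')\ \ge\ \frac n2\,\mathbb P_{\nu'}\big(N_c(n)\le n/2\big)\ \ge\ \frac p4\,n^{\varepsilon/4} .$$
This contradicts $R_n(\nu')=O(h(n))=n^{o(1)}$, and proves (9).

**Step 3: conclusion.** Let $c\in\mathcal C$ have parent $v$. Since $v$ is on the principal variation, $V_v=V^*$ and $\mathbb P_\mu(N_v(n)\ge n/2)\to1$. By (9) and slow variation,
$$\liminf_{n\to\infty}\frac{\mathbb E\,N_c(n)}{h(n)}\ge\frac1{d(V_c,V^*)} .$$
Different elements of $\mathcal C$ account for disjoint sets of rollouts, all of which leave the principal variation. Summing over $\mathcal C$ proves part (a). ∎

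### C.3 Proof of Theorem 8(b)

By Lemma 7 and induction on $i\ge1$,
$$g^{\circ i}\sim\frac{h^{\circ i}}{\log h^{\circ i}},\qquad h\circ g^{\circ i}\sim h^{\circ(i+1)} .$$
Each function $\Phi$ in Lemma 11 or in its mirror image has one of two forms, with $0\le i\le k-1$.

- It is $(1+\varepsilon)\,h\circ g^{\circ i}$. Then it is at least $(1+\varepsilon-o(1))\log n$, and Lemma 11 allows any $b<1$.
- It is $g^{\circ i}$. Then it dominates every multiple of $\log n$, because $\log n\le h(h^{\circ i}(n))$ for large $n$ and $h(x)=x^{o(1)}$.

In both cases, the probabilities bounded in Lemma 11 are summable in $n$.

Let $v$ be a MAX node on the principal variation, with rate $f$, and let $c$ be a mistake at $v$. Take $0<\eta<(V^*-V_c)/2$, and let $y=d(V_c+\eta,V^*-\eta)$. Suppose that $c$ is selected after $t<n$ visits to $v$, with current count $s\ge1$. Then at least one of the following holds:

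- $s<f(n)/y$;
- $M_c(s)\ge V_c+\eta$;
- the index of $c$ is at most $V^*-\eta$, so that $\mathrm{Starve}_{c^\star}(V^*-\eta,t)$ holds.

Each value of $s$ and each value of $t$ occurs at most once. Therefore
$$\mathbb E\,N_c^v(n)\le1+\frac{f(n)}y+\sum_{s\ge1}\mathbb P\big(M_c(s)\ge V_c+\eta\big)+\sum_{t\ge1}\mathbb P\big(\mathrm{Starve}_{c^\star}(V^*-\eta,t)\big)=\frac{f(n)}y+O(1).$$
The mirror argument applies at MIN nodes.

A rollout that leaves the principal variation does so through one of these mistakes. The levels with rate $g$ contribute $o(h(n))$ to the regret. The remaining mistakes are those of $\mathcal C$, and their rate is $(1+\varepsilon)h$. Dividing by $h(n)$, and letting $n\to\infty$ and then $\eta\to0$, proves part (b). ∎
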